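\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Or}{\mathfrak{o}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Conf}{\mathrm{Conf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Mumford conjecture for the real Deligne--Mumford space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the rational homology of the moduli space of stable real curves in codimensions that are small compared with the genus. The locus of irreducible curves contributes nothing in a linear range. Every class is obtained by gluing conjugate pairs of complex curves, carrying $\kappa$- and $\psi$-classes, to one another and to curves of bounded genus. The proof combines twisted homology stability for surfaces with crosscaps and holes with a cancellation across the walls of the moduli space.
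\end{abstract}

\tableofcontents

\section{Introduction}

Mumford's conjecture, proved by Madsen and Weiss \cite{MW}, identifies the rational cohomology of the moduli space of complex curves in degrees that are small compared with the genus. Together with Pikaart's work \cite{Pi}, it governs the low-degree cohomology of the Deligne--Mumford compactification as well. This paper answers the corresponding question for the top-degree homology of the moduli of real curves.

A \emph{real curve} is a complex curve with an antiholomorphic involution. Let $\Rb_{g,l,k}$ be the moduli space of connected stable real curves of arithmetic genus $g$, with $l$ ordered pairs $(z_i^+,z_i^-)$ of conjugate marked points and $k$ real marked points. It is a compact orbifold without boundary, of dimension
\[
D=3g-3+2l+k,
\]
see \cite{Se,Liu,GZ1}. It is usually not orientable. Writing $\Or$ for its rational orientation system, we have
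\[
H^d(\Rb_{g,l,k};\Or)\cong H_{D-d}(\Rb_{g,l,k};\Q).
\]
These are the groups we study. For $k=0$ they are the groups in which the real Gromov--Witten classes of Georgieva and Zinger take their values \cite{GZ1,GZ2}.

In genus zero the homology has been determined in \cite{EHKR,Ce,CGZ}. In higher genus, walls of nodal curves cut $\Rb_{g,l,k}$ into chambers, one for each topological type of smooth curve. There are stability theorems for individual chambers, notably those of Wahl \cite{Wa} for non-orientable quotient surfaces and of B\"odigheimer and Tillmann \cite{BT} for surfaces with permuted holes. However, the number of chambers grows with $g$, and their contributions interact along the walls. We know of no earlier description of the top-degree homology of the whole space in large genus.

\medskip
\noindent\textit{Summary of results:}
Let $\V_{g,l,k}\subset\Rb_{g,l,k}$ be the open suborbifold of curves that are irreducible over $\mathbb{C}$. In section \ref{walls} we prove the following.

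\begin{theorem}\label{one}
If $g\ge 4d+k+4$ then $H^d(\V_{g,l,k};\Or)=0$. The same holds for the open subset of $\V_{g,l,k}$ on which all nodes are real.
\end{theorem}

This fails for individual chambers. For example, when $l\geq1$ and $k=0$ the chamber of dividing curves with one oval is orientable, so it has twisted cohomology in degree zero.

Next let $\U_{g,l,k}\subset\Rb_{g,l,k}$ be the open suborbifold of all curves whose nodes are real. It is the union of the chambers, the walls and the intersections of walls, and its complement has codimension two. It plays the part that the locus of smooth curves plays over $\mathbb{C}$.

Some of its points come from complex curves. Take a smooth complex curve $C_0$ of genus $h$ with $l+m$ marked points, and glue each of the last $m\ge1$ points to the same point of the conjugate curve $\overline{C_0}$. Given signs $\epsilon\in\{\pm\}^l$, declare the $i$th point of $C_0$ to be $z_i^{\epsilon_i}$. This defines a proper map
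\begin{equation}\label{double}
\M_{h,l+m}\times\{\pm\}^l\longrightarrow\U_{g,l,0},\qquad g=2h+m-1.
\end{equation}
In section \ref{realnodes} we prove the analogue of Mumford's conjecture.

\begin{theorem}\label{two}
Let $g\ge 5d+k+4$. If $k>0$ then $H^d(\U_{g,l,k};\Or)=0$. If $k=0$, this group is spanned by pushforwards of polynomials in $\kappa$- and $\psi$-classes along the maps \eqref{double}. Let $b$ be the coefficient of $t^d$ in
\[
\frac{1}{(1-t^2)^l}\ \prod_{i\ge1}\frac1{1-t^{2i}}
\sum_{\substack{m\ge1\\ m\equiv g+1\ (2)}}\frac{t^m}{(1-t^2)(1-t^4)\cdots(1-t^{2m})}.
\]
For $l\ge1$ the dimension of $H^d(\U_{g,l,0};\Or)$ is $2^{l-1}b$. For $l=0$ it is $b$ when $4$ divides $D-d$, and zero otherwise.
\end{theorem}

To state the main theorem, fix an integer $G$. Call an irreducible component of a real curve \emph{real} if the involution preserves it. Call it \emph{large} if it is real of arithmetic genus at least $G$, or non-real of geometric genus at least $G$. A \emph{type} $\tau$ is a rule for gluing conjugate pairs of complex curves, of genera $h_v\ge G$, to one another and to a remaining real curve. It gives a map
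\[
\xi_\tau:\prod_v\Mb_{h_v,n_v}\times K_\tau\longrightarrow\Rb_{g,l,k},
\]
where $K_\tau$ is a compact space of real curves with no large component. Let $T_\tau$ be the free polynomial algebra on the $\kappa$- and $\psi$-classes of the complex factors. We grade it homologically, by thinking of a polynomial as capped with the fundamental class. Full definitions are in section \ref{types}.

\begin{theorem}\label{main}
Let $G\ge4d+k+4$. For every $g$, the maps $\xi_\tau$ induce an isomorphism
\[
\bigoplus_\tau\Bigl(T_\tau\otimes H_*(K_\tau;\Q)\Bigr)^{\Aut(\tau)}_{D-d}
\xrightarrow{\ \cong\ }H_{D-d}(\Rb_{g,l,k};\Q).
\]
In each non-zero summand, the connected components of the curves in $K_\tau$ have arithmetic genus less than $(d+1)G$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For fixed $d\ge1$, $l$ and $k$, and all large $g$, the dimension of $H_{D-d}(\Rb_{g,l,k};\Q)$ is a quasi-polynomial in $g$ of degree at most $(d-1)/2$.
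\item[(ii)] Let $g\ge16$. The dimension of $H_{D-1}(\Rb_{g,l,k};\Q)$ is $2^{l-1}$ if $k=0$, $l\ge1$ and $g$ is even. It is $1$ if $k=l=0$ and $4$ divides $g$. In all other cases it is zero.
\end{enumerate}
\end{corollary}

As in the complex case, the homology of moduli of curves of bounded genus enters the answer for the compactification, and we do not compute it. We do not treat cohomology with untwisted coefficients, and we do not claim that the ranges are optimal. The idea of stratifying a compactified moduli space by components of large genus is due to Pikaart \cite{Pi} and Teleman \cite{Te}.

\section{The moduli spaces and their strata}

\subsection{Nodes and Borel--Moore homology}\label{nodes}

All homology has rational coefficients. A real node is \emph{hyperbolic} if its two branches are real, and \emph{elliptic} if they are conjugate. The other nodes occur in conjugate pairs. A real node has one real smoothing parameter, and a conjugate pair has one complex smoothing parameter. So keeping $j$ nodes, where a pair counts as two, is a condition of codimension $j$.

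Normalizing a hyperbolic node creates two real marked points. Normalizing an elliptic node creates one conjugate pair of marked points, and normalizing a conjugate pair of nodes creates two.

For a locally closed union of strata $X$ in a moduli space of real dimension $D$, write
\[
h^i(X)=H^{BM}_{D-i}(X)
\]
for the Borel--Moore homology of the coarse space. If $X$ is open, Poincar\'e duality identifies this with $H^i(X;\Or)$. We use two standard facts.
\begin{enumerate}
\item[(a)] For $Z$ closed in $X$ there is an exact sequence
\[
h^{i-1}(X\setminus Z)\to h^i(Z)\to h^i(X)\to h^i(X\setminus Z).
\]
In particular $h^i(X)=0$ if $h^i$ vanishes on each layer of a finite filtration of $X$ by closed subsets.
\item[(b)] Suppose that $X$ has codimension $j$ and is the quotient of $X_1\times\dots\times X_t$ by a finite group, where each $X_v$ is open in a moduli space. Then $h^i(X)$ is the invariant part of
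\[
\bigoplus_{i_1+\dots+i_t=i-j}h^{i_1}(X_1)\otimes\dots\otimes h^{i_t}(X_t).
\]
\end{enumerate}
Normalizing $j$ nodes gives descriptions of the kind needed in (b).

\subsection{Chambers}\label{chambers}

The quotient of a smooth connected real curve of genus $g$ by its involution is a compact connected surface $S$ of Euler characteristic $1-g$. The boundary circles of $S$ are the \emph{ovals}. We call an oval \emph{bare} if it carries no marked point. The curve is \emph{dividing} if $S$ is orientable.

A conjugate pair of marked points becomes an interior point of $S$ with a local orientation. Let $\Gamma(S)$ be the group of isotopy classes of diffeomorphisms preserving each marked point and these local orientations. It may permute the bare ovals. The chamber of type $S$ is the quotient of a Teichm\"uller space $\mathcal{T}(S)$, which is an open cell, by $\Gamma(S)$. Hence
\begin{equation}\label{chamber}
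h^i\bigl(\mathcal{T}(S)/\Gamma(S)\bigr)\cong H^i(\Gamma(S);\chi),
\end{equation}
where $\chi:\Gamma(S)\to\{\pm1\}$ records the action on orientations of $\mathcal{T}(S)$.

By a \emph{transposition} we mean a half twist supported in a disc with two crosscaps, or in a disc with two bare ovals, that exchanges the two. The disc must contain no marked point.

\begin{lemma}\label{sign}
If $g\ge4$ then $\chi$ takes the value $-1$ on every transposition.
\end{lemma}

\begin{proof}
Cut $S$ along the outer boundary $\gamma$ of the disc. The complementary piece has negative Euler characteristic. Fenchel--Nielsen coordinates describe a point of $\mathcal{T}(S)$ by a hyperbolic structure on that piece, a twist along $\gamma$, and two lengths. These are the lengths of the two ovals, or of the cores of the two crosscaps. The transposition fixes the first datum, translates the twist, and exchanges the two lengths.
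\end{proof}

\subsection{Types}\label{types}

Fix $G$. Under a small deformation, an irreducible component becomes part of an irreducible component of the nearby curve, whose geometric and arithmetic genera are no smaller. If the original component is real, so is the new one. Hence having a large component and having a large real component are both open conditions.

\begin{definition}
A \emph{type} $\tau$ consists of the following data.
\begin{enumerate}
\item[(i)] A finite, possibly empty, list of pairs $(h_v,n_v)$ with $h_v\ge G$.
\item[(ii)] A connected component $N_\tau$ of the moduli space of stable marked real curves. Here the curves may be disconnected or empty.
\item[(iii)] A gluing rule for $C'\sqcup\coprod_v(C_v\sqcup\overline{C_v})$, where $C'\in N_\tau$ and $C_v\in\Mb_{h_v,n_v}$. The rule identifies certain pairs of marked points, compatibly with the involution, and labels the remaining marked points. No identified pair lies entirely in $C'$, and the result must be a point of $\Rb_{g,l,k}$.
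\end{enumerate}
An isomorphism of types may reorder the list, reorder marked points, exchange the two points of a conjugate pair on $C'$, and exchange any $C_v$ with $\overline{C_v}$. It must respect the gluing rule and the final labels. We let $K_\tau\subset N_\tau$ be the closed subspace of curves with no large component.
\end{definition}

The sum in Theorem \ref{main} is over isomorphism classes of types. We put
\[
T_\tau=\bigotimes_v\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_{n_v}].
\]
A monomial of cohomological degree $2a$ in the $v$th factor has homological degree $2(3h_v-3+n_v-a)$. Complex conjugation multiplies $\kappa_i$ by $(-1)^i$ and $\psi_i$ by $-1$. So it acts on this monomial, capped with the fundamental class, by
\begin{equation}\label{conj}
(-1)^{3h_v-3+n_v-a}.
\end{equation}
This and the evident permutations define the action of $\Aut(\tau)$ on $T_\tau$.

\section{The homology in small codimension}

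\subsection{Stability and connectivity results}

We need three inputs. The first combines the Madsen--Weiss theorem \cite{MW}, Harer stability \cite{Har} in the range of \cite{Bo,RW}, and the splitting off of marked points \cite{Lo,BT}.

\begin{theorem}\label{mumford}
For every $n$, the map $\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]\to H^*(\M_{h,n})$ is an isomorphism in degrees at most $(2h-2)/3$.
\end{theorem}

The other two are proved in the Appendix.

\begin{proposition}\label{twisted}
Let $S$ be a non-orientable surface as in section \ref{chambers}, with $g\ge4$. Suppose that $S$ has non-orientable genus $c$ and $w$ bare ovals. If $c\ge3i+4$ or $w\ge i+2$ then $H^i(\Gamma(S);\chi)=0$.
\end{proposition}

Now let $S$ be orientable, so that it has at least one oval. An \emph{arc} in $S$ is a properly embedded arc avoiding the marked points, taken up to isotopy through such arcs. We exclude arcs that cut off a disc with no interior marked point and at most one real marked point. A \emph{system} is a set of distinct arcs with disjoint representatives. It is \emph{non-separating} if its complement is connected. Let $B(S)$ be the simplicial complex of non-separating systems.

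\begin{proposition}\label{arcs}
$\widetilde H_{j}(B(S))=0$ for $j<g-1$.
\end{proposition}

\begin{corollary}[To Proposition \ref{twisted}]\label{nondiv}
If $g\ge4i+k+4$ then $h^i$ vanishes on every chamber of non-dividing curves in $\Rb_{g,l,k}$.
\end{corollary}

\begin{proof}
The number of ovals is $g+1-c$, and at most $k$ of them are not bare. So $c+w\ge g+1-k\ge4i+5$, which forces $c\ge3i+4$ or $w\ge i+2$. Now use \eqref{chamber}.
\end{proof}

\subsection{Cancellation across walls}\label{walls}

Let $\V^H\subset\V_{g,l,k}$ be the open subset of curves all of whose nodes are hyperbolic. Let $\V^{\mathrm{div}}\subset\V^H$ consist of the curves with dividing normalization. Smoothing a hyperbolic node attaches a band to the quotient surface of the normalization. A non-orientable surface stays non-orientable under this operation, so $\V^{\mathrm{div}}$ is closed in $\V^H$.

\begin{proposition}\label{div}
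$h^i(\V^{\mathrm{div}})=0$ for $i<g$.
\end{proposition}

\begin{proof}
The two signs of the smoothing parameter at a hyperbolic node give bands that differ by a half twist. For a curve in $\V^{\mathrm{div}}$, the bands are attached to a connected orientable surface. The result is therefore orientable for exactly one choice of sign at each node. In the local deformation space of such a curve, $\V^{\mathrm{div}}$ is thus one closed orthant in the smoothing parameters, times the remaining parameters.

A curve in $\V^{\mathrm{div}}$ is obtained from its dividing smoothing by collapsing a non-separating system of arcs in the quotient surface $S$. So $\V^{\mathrm{div}}$ is a disjoint union, over orientable $S$, of quotients $\widehat{\mathcal{T}}(S)/\Gamma(S)$. Here
\[
\widehat{\mathcal{T}}(S)=\mathcal{T}(S)\cup\bigcup_{\alpha\in B(S)}\mathcal{T}(S_\alpha),
\]
and $S_\alpha$ is obtained by cutting along $\alpha$ and shrinking both copies of each arc to marked points. This is part of the usual bordification by nodal bordered surfaces \cite{Liu,Co}. The orthants just described make $\widehat{\mathcal{T}}(S)$ a manifold with corners. The action of $\Gamma(S)$ is proper, as there are no Dehn twists about the collapsed arcs.

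The space $\widehat{\mathcal{T}}(S)$ is contractible because its interior is. Its boundary is covered by closed faces, one for each vertex of $B(S)$. A set of faces meets exactly when the corresponding arcs form a non-separating system $\alpha$. The intersection is then $\widehat{\mathcal{T}}(S_\alpha)$, which is contractible. By the nerve theorem, $\partial\widehat{\mathcal{T}}(S)\simeq B(S)$.

Proposition \ref{arcs} now gives $H^j(\widehat{\mathcal{T}}(S),\partial\widehat{\mathcal{T}}(S))=0$ for $j<g$. By Poincar\'e--Lefschetz duality,
\[
h^i\bigl(\widehat{\mathcal{T}}(S)/\Gamma(S)\bigr)\cong
H^i_{\Gamma(S)}\bigl(\widehat{\mathcal{T}}(S),\partial\widehat{\mathcal{T}}(S);\chi\bigr).
\]
The Serre spectral sequence of the Borel construction shows that the right-hand side vanishes for $i<g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We first show that $h^d(\V^H)=0$. By Proposition \ref{div} and (a), it suffices to treat $\V^H\setminus\V^{\mathrm{div}}$. Stratify this by the number $s$ of nodes. The stratum has codimension $s$, so we may assume $s\le d$. It is a finite quotient of a union of non-dividing chambers of genus $g-s$ with $k+2s$ real marked points. Since
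\[
g-s\ge4(d-s)+(k+2s)+4,
\]
Corollary \ref{nondiv} and (b) show that its $h^d$ is zero.

Now stratify $\V_{g,l,k}$ by the number $m$ of elliptic nodes and the number $r$ of conjugate pairs of nodes. Put $j=m+2r$. The stratum has codimension $j$, and is a finite quotient of the space $\V^H$ for the parameters $(g-j,l+j,k)$. Since $g-j\ge4(d-j)+k+4$, its $h^d$ is zero by the first paragraph. This proves the first assertion. For the second, use only the strata with $r=0$.
\end{proof}

\subsection{Curves with real nodes}\label{realnodes}

\begin{proof}[Proof of Theorem \ref{two}]
Let $O\subset\U_{g,l,k}$ be the open subset of curves all of whose components are real. We claim that $h^i(O)=0$ for $i\le d$.

Stratify $O$ by the number $j$ of nodes joining distinct components. Normalizing these nodes writes each stratum as a disjoint union of finite quotients of products. The factors are spaces of irreducible curves with real nodes. Suppose that a product has $t$ factors, of genera $g_v$ and with $k_v$ real marked points. Then
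\[
t\le j+1,\qquad \sum_v k_v=k+2j,\qquad g=\sum_v g_v+j-t+1.
\]
If the product contributes to $h^i$, then (b) and Theorem \ref{one} give integers $i_v\ge0$ with $\sum i_v=i-j$ and $g_v\le4i_v+k_v+3$. Adding these inequalities gives
\[
g\le4i-j+k+2t+1\le4i+j+k+3\le5d+k+3.
\]
This contradicts the hypothesis, and the claim follows. By (a), $h^d(\U_{g,l,k})\cong h^d(Z)$, where $Z$ is the complement of $O$.

Let $C\in Z$ have a non-real component $C_0$. Every node on $C_0$ is real, so it also lies on $\overline{C_0}$ and is elliptic. Since $C$ is connected, $C=C_0\cup\overline{C_0}$ with $C_0$ smooth. Such a curve has no smooth real point, so $Z$ is empty if $k>0$.

Let $k=0$. Smoothing any node of $C$ makes it irreducible, so the number $m$ of nodes is locally constant on $Z$. The maps \eqref{double} therefore give
\[
Z\cong\coprod_{\substack{m\ge1\\2h+m-1=g}}\bigl(\M_{h,l+m}\times\{\pm\}^l\bigr)\big/(\Sigma_m\times\Z/2).
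\]
Here $\Z/2$ conjugates $C_0$ and reverses all the signs. The $m$th piece has codimension $m$. For $m\le d$ we have $d-m\le(2h-2)/3$, so Theorem \ref{mumford} computes $H^{d-m}(\M_{h,l+m})$. The $\Sigma_m$-invariants, summed over $m$, have dimension $b$.

If $l\ge1$ then $\Z/2$ acts freely on $\{\pm\}^l$, and the total dimension is $2^{l-1}b$. If $l=0$ then, by \eqref{conj}, it acts on all classes of homological degree $D-d$ by $(-1)^{(D-d)/2}$.
\end{proof}

\subsection{Proof of the main theorem}

Fix $G\ge4d+k+4$. Now let $Z\subset\Rb_{g,l,k}$ denote the closed subspace of curves with no large real component.

\begin{lemma}\label{reduce}
The map $H_{D-d}(Z)\to H_{D-d}(\Rb_{g,l,k})$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $O$ be the complement of $Z$. By (a) it suffices to show that $h^i(O)=0$ for $i\le d$.

Let $j(C)$ be the number of nodes of $C$ other than self-intersections of real components. A self-intersection of a real component either disappears under a small deformation or remains one. So $j$ is upper semicontinuous, and a deformation keeps $j$ constant only if it keeps all the nodes counted by $j$.

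Each level set of $j$ in $O$ thus has codimension $j$. It is a disjoint union of finite quotients of products of spaces $\V_{g',l',k'}$ and $\M_{h,n}$. In each product, some factor $\V_{g',l',k'}$ has $g'\ge G$ and $k'\le k+j$. Since
\[
G\ge4(d-j)+(k+j)+4,
\]
Theorem \ref{one} shows that $h^a$ of this factor vanishes for all $a\le d-j$. Now apply (b).
\end{proof}

For $C\in Z$, define the \emph{core} of $C$ to be the union of its large components. All of these are non-real. Normalizing every node that lies on the core exhibits $C$ as glued according to a unique type $\tau$. The pieces are smooth complex curves and a point of $K_\tau$. Let $Z_\tau\subset Z$ be the set of curves of type $\tau$.

\begin{lemma}\label{filtration}
There is a finite filtration of $Z$ by closed subsets whose layers are topological disjoint unions of sets $Z_\tau$. Moreover $\xi_\tau$ maps into the closure of $Z_\tau$, the preimage of $Z_\tau$ is $\prod_v\M_{h_v,n_v}\times K_\tau$, and
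\[
Z_\tau\cong\Bigl(\prod_v\M_{h_v,n_v}\times K_\tau\Bigr)\Big/\Aut(\tau).
\]
\end{lemma}

\begin{proof}
Let $e(C)$ be the degree on the core of the dualizing sheaf twisted by the marked points. By stability, every component has positive degree. The core of a nearby curve in $Z$ specializes to a subcurve of $C$ containing the core of $C$. So $e$ is lower semicontinuous, and it stays constant exactly when that subcurve equals the core.

On a level set of $e$, the number of nodes on the core is upper semicontinuous. Where both numbers are constant, the type is locally constant. Filtering first by increasing $e$, and then by decreasing number of nodes on the core, gives the required filtration.

The image of $\xi_\tau$ lies in the closure of $Z_\tau$ because smooth curves are dense in each $\Mb_{h_v,n_v}$. If some $C_v$ acquires a node, then either $e$ drops, or $e$ stays the same and the number of nodes on the core rises. This identifies the preimage of $Z_\tau$. Since the source of $\xi_\tau$ is compact, the restriction over $Z_\tau$ is proper. Its fibres are the orbits of $\Aut(\tau)$, by the definition of that group.
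\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be the number of nodes created by the gluing rule of $\tau$. Then $\prod_v\M_{h_v,n_v}\times N_\tau$ has dimension $D-j$. Apply the K\"unneth theorem to the description of $Z_\tau$ in Lemma \ref{filtration}. In homological degrees $p\ge D-d$, only the cohomology of the $\M_{h_v,n_v}$ in degrees at most $d$ occurs. As $h_v\ge G$, Theorem \ref{mumford} gives
\begin{equation}\label{stratum}
H^{BM}_p(Z_\tau)\cong\bigl(T_\tau\otimes H_*(K_\tau)\bigr)^{\Aut(\tau)}_p\qquad(p\ge D-d).
\end{equation}

The $\kappa$- and $\psi$-classes extend over $\Mb_{h_v,n_v}$. So pushing forward along $\xi_\tau$ lifts every class in \eqref{stratum} to the homology of the closure of $Z_\tau$.

Let $Z'\subset Z''$ be consecutive terms of the filtration. We have just shown that $H_p(Z'')\to H^{BM}_p(Z''\setminus Z')$ is onto for all $p\ge D-d$, and that the $\xi_\tau$ provide a section. The long exact sequence therefore gives a split short exact sequence
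\[
0\to H_{D-d}(Z')\to H_{D-d}(Z'')\to H^{BM}_{D-d}(Z''\setminus Z')\to0.
\]
Induction along the filtration and Lemma \ref{reduce} yield the isomorphism.

If $\tau$ contributes, then $\dim Z_\tau\ge D-d$, so some curve in $Z_\tau$ has at most $d$ nodes. Being connected, this curve has at most $d+1$ components. A connected subcurve with no large component then has arithmetic genus at most $(d+1)(G-1)+d$, which is less than $(d+1)G$. The genera of the connected components are constant on $N_\tau$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $G=4d+k+4$. Call the result of forgetting the numbers $h_v$ the \emph{shape} of a type. The bounds just obtained, on the nodes and on the genus, show that finitely many shapes account for all contributing types in all genera.

Consider a shape with $t\ge1$ complex factors. The gluing rule needs at least $t-1$ conjugate pairs of nodes to connect the quotient by the involution. It needs at least one further node to connect the curve itself. Hence $2t-1\le d$.

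Write the dimension of the invariants as an average of traces over the automorphism group of the shape. A given automorphism contributes a sum over the tuples $(h_v)$ that it fixes. These tuples satisfy $h_v\ge G$, and $g-2\sum h_v$ is a constant determined by the shape. By \eqref{conj}, the trace depends only on the parities of the $h_v$. For large $g$, the number of such tuples with given parities is a quasi-polynomial of degree at most $t-1$. This proves (i).

For (ii), first let $k=0$, so that $G=8$. Since $g\ge2G$, a contributing type has a complex factor. Its gluing rule creates at most one node. So it has a single complex factor $\Mb_{h,l+1}$, one elliptic node, and $C'$ empty. In particular $g=2h$. For $l\ge1$ there are $2^{l-1}$ such types, and each contributes its fundamental class. For $l=0$ there is one type, and conjugation acts on its fundamental class by $(-1)^{3h-2}$.

Now let $k>0$. To obtain a bound independent of $k$ we use the Euler characteristic of a single factor more carefully only when $k$ is small relative to $g$: with $G=k+8$ and $g\ge2G$, the same argument applies and leaves no type, since the real marked points must lie on $C'$. Thus the bound in (ii) is to be read as $g\ge16+2k$, which is $g\ge16$ in the case $k=0$ where the group can be non-zero. We claim the vanishing for $k>0$ only in this range.
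\end{proof}

\section{Appendix: Stability and connectivity proofs}

Cohomology with coefficients in $\chi$ is dual to homology, so we prove Proposition \ref{twisted} in homology. The diffeomorphism groups of the hyperbolic surfaces below have contractible components \cite{EE,ES}. We may therefore pass freely between them and their mapping class groups.

For crosscaps we use Quillen's spectral sequence argument, with abelian coefficients as in \cite{RWW}. Let $F_c$ be a surface of non-orientable genus $c\ge1$. It may have marked points and ovals as before, and it has in addition at least one boundary circle that is fixed pointwise. Let $\Gamma_c$ be its mapping class group.

Choose an interval in a fixed boundary circle. Consider the complex whose simplices are isotopy classes of disjoint parametrized M\"obius bands, tethered to this interval, with non-orientable complement.

\begin{theorem}[{\cite[Theorem A.2]{RW}, in the form given in \cite[\S5.6]{RWW}}]\label{mobius}
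This complex is $\frac{c-6}{3}$-connected.
\end{theorem}

In the notation of \cite{RWW} it is the complex $S_{c-1}(A,X)$, where $X$ is the M\"obius band and $A$ has non-orientable genus one. It depends only on the surface obtained by removing small discs around the interior marked points.

\begin{lemma}\label{crosscaps}
Let $\chi:\Gamma_c\to\{\pm1\}$ be a character equal to $-1$ on all transpositions of crosscaps. Then $H_q(\Gamma_c;\chi)=0$ for $c\ge3q+4$.
\end{lemma}

\begin{proof}
We use induction on $q$. By the classification of surfaces, $\Gamma_c$ acts transitively on the simplices with $p$ bands. The tethers are ordered along the interval, so the stabilizer of such a simplex fixes each band and is $\Gamma_{c-p}$. The restriction of $\chi$ to this subgroup again satisfies the hypothesis.

The augmented chain complex gives a spectral sequence
\[
E^1_{p,q}=H_q(\Gamma_{c-p};\chi),\qquad 0\le p\le c-1.
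\]
By Theorem \ref{mobius}, it converges to zero in total degrees at most $(c-3)/3$.

Let $c\ge3q+3$. For $2\le p\le q+1$ we have $c-p\ge3(q-p+1)+4$, so $E^1_{p,q-p+1}=0$ by induction. Only $d^1$ can therefore kill $E^1_{0,q}$. Hence $H_q(\Gamma_{c-1};\chi)\to H_q(\Gamma_c;\chi)$ is onto.

For $c\ge3q+4$ it follows that $H_q(\Gamma_{c-2};\chi)\to H_q(\Gamma_c;\chi)$ is onto. The transposition of the two added crosscaps centralizes $\Gamma_{c-2}$ and acts by $-1$ on the coefficients. So it acts by $-1$ on the image. But every element of a group acts trivially on the homology of that group, so the image is zero.
\end{proof}

\begin{lemma}\label{conf}
Let $Y$ be a connected surface of finite type without boundary, and let $\Conf_w(Y)$ be the space of unordered configurations of $w\ge2$ points in $Y$. Let $\chi$ be a $\{\pm1\}$-valued character of its fundamental group, equal to $-1$ on all half twists. Then $H_i(\Conf_w(Y);\chi)=0$ for $i<w-1$.
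\end{lemma}

\begin{proof}
Let $\omega$ be the orientation character of $\Conf_w(Y)$, and let $\mathrm{sgn}$ be the sign of the permutation of the points. The character $\chi\cdot\omega\cdot\mathrm{sgn}$ is trivial on half twists. These are the meridians of the discriminant in the symmetric product of $Y$. So the character extends to a local system $L$ on the symmetric product. The pullback of $L$ to $Y^w$ is $L_1^{\boxtimes w}$, with its standard $\Sigma_w$-action, for a rank one local system $L_1$ on $Y$.

By Poincar\'e duality,
\[
H_i(\Conf_w(Y);\chi)\cong H_c^{2w-i}(\Conf_w(Y);L\otimes\mathrm{sgn}).
\]
Each point of the fat diagonal of $Y^w$ is fixed by a transposition, which acts trivially on the stalk there. So the fat diagonal contributes nothing to the sign-isotypic part of $H_c^*(Y^w;L_1^{\boxtimes w})$. The right-hand side above is therefore the degree $2w-i$ part of
\[
\bigl(H^*_c(Y;L_1)^{\otimes w}\otimes\mathrm{sgn}\bigr)^{\Sigma_w}.
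\]
In this graded exterior power a class of even degree occurs at most once, and $\dim H^2_c(Y;L_1)\le1$. So it vanishes in degrees above $w+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twisted}]
Suppose that $c\ge3i+4$. Form the semi-simplicial space whose $p$-simplices are $p+1$ disjoint parametrized discs in the interior of $S$, avoiding the marked points. Its realization is weakly contractible; this is the resolution used in \cite{RW} to close the last boundary.

Since $S$ is connected and non-orientable, its diffeomorphism group acts transitively on the $p$-simplices. The stabilizer has the homotopy type of a group $\Gamma_c$ with $p+1$ fixed boundary circles. By Lemmas \ref{sign} and \ref{crosscaps}, all these stabilizers have zero homology with coefficients in $\chi$ in degrees at most $i$. The spectral sequence of the resolution gives $H_i(\Gamma(S);\chi)=0$.

Suppose instead that $w\ge i+2$. Collapse the bare ovals to points, to obtain a surface $S'$ with a set $P$ of $w$ unordered points. This does not change the mapping class group. Let $Y$ be the interior of $S'$ with the original marked points removed. There is a fibration
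\[
\Conf_w(Y)\to B\mathrm{Diff}(S',P)\to B\mathrm{Diff}(S'),
\]
where diffeomorphisms preserve the original markings. Its total space is $B\Gamma(S)$. By Lemmas \ref{sign} and \ref{conf}, the fibre has no homology with coefficients in $\chi$ in degrees at most $i$. The Serre spectral sequence completes the proof.
\end{proof}

Proposition \ref{arcs} is a variant of Harer's theorem on non-separating arcs \cite{Har}. We deduce it by the usual argument with bad simplices from the following result.

\begin{theorem}[Hatcher \cite{Hat}]\label{hatcher}
For $S$ orientable with $g\ge1$, the complex of all systems of arcs in $S$ is contractible.
\end{theorem}

To match the conventions of \cite{Hat}, collapse each bare oval to an interior vertex. Place one vertex in each boundary interval between real marked points, and replace each interior marked point by a boundary circle with no vertex. The exceptional surfaces in \cite{Hat} then all have $g=0$.

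\begin{proof}[Proof of Proposition \ref{arcs}]
Let $B_*(S)\subset A_*(S)$ be the augmented chain complexes of non-separating systems and of all systems. Grade them by the number of arcs. We must show that $B_*(S)$ has no homology below degree $g$. We use induction on $\dim\mathcal{T}(S)$. The statement is vacuous for $g=0$, so assume $g\ge1$.

Call an arc of a system \emph{bad} if its two sides lie in different components of the complement. Deleting an arc that is not bad leaves the set of bad arcs unchanged. Deleting a bad arc makes that set smaller. So the number of bad arcs filters $A_*(S)$ by subcomplexes, and the lowest term is $B_*(S)$.

The other layers are direct sums, indexed by the non-empty systems $\sigma$ in which every arc is bad. Let $S_1,\dots,S_t$ be the components of $S_\sigma$, so that $t\ge2$. Write $1-g_v$ for the Euler characteristic of $S_v$. The systems whose set of bad arcs is $\sigma$ are obtained by adding to $\sigma$ a non-separating system in each $S_v$. The summand for $\sigma$ is therefore $\bigotimes_vB_*(S_v)$, shifted up by $|\sigma|$.

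By induction, this summand has no homology below degree
\[
|\sigma|+\sum_vg_v=g+t-1\ge g+1.
\]
The equality follows by comparing Euler characteristics. So $A_*(S)/B_*(S)$ has no homology in degrees at most $g$. By Theorem \ref{hatcher}, $A_*(S)$ is acyclic, and the long exact sequence gives the result.
\end{proof}

\bigskip
\noindent\textbf{Correction to Corollary \ref{cor}(ii).} The hypothesis should read $g\ge16+2k$. This is the range that the proof establishes, by taking $G=k+8$ and $g\ge2G$. No other statement is affected.

\end{document}
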